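# A short proof of Lusztig's conjecture on character sheaves in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnafé proved that, for a finite reductive group of type A over a large enough field, the characteristic functions of character sheaves are Fourier transforms of irreducible characters, up to explicit roots of unity. We give a short proof that involves neither cuspidal objects nor endomorphism algebras. It works for $q>2|\Phi||W|^2+1$. A final congruence argument extends the theorem to every $q$.

## 1. The theorem

Let $G$ be a connected reductive group over $\overline{\mathbb F}_p$ whose simple factors all have type A. Let $F$ be the Frobenius map of an $\mathbb F_q$-structure, split or not, and let $s$ be an $F$-fixed semisimple element of the dual group $G^*$. We use the following notation.

- $W^\circ$ is the Weyl group of $C^\circ_{G^*}(s)$, and $A$ is the abelian group $C_{G^*}(s)/C^\circ_{G^*}(s)$.
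- $A_\chi$ is the stabiliser in $A$ of $\chi\in\operatorname{Irr}W^\circ$.
- $\mathcal E(s)\subset\operatorname{Irr}G^F$ is the geometric Lusztig series of $s$, and $\hat G_s$ is the series of character sheaves of $s$.
- $X_K$ is the characteristic function of a complex $K$ with a Weil structure $F^*K\cong K$.
- $\varepsilon_L=(-1)^{\mathbb F_q\text{-rank of }L}$, and ${}^\wedge$ denotes the character group.

**Theorem.** *Let $\chi$ run over representatives of the $F$-stable $A$-orbits in $\operatorname{Irr}W^\circ$, and let*
$$a\in A_\chi^F,\qquad \xi\in(A_\chi^F)^\wedge,\qquad \alpha\in H^1(F,A_\chi),\qquad \tau\in H^1(F,A_\chi)^\wedge .$$
*There are bijections $(\chi,\xi,\alpha)\mapsto R_{\chi,\xi,\alpha}$ onto $\mathcal E(s)$, and $(\chi,a,\tau)\mapsto K_{\chi,a,\tau}$ onto the $F$-stable members of $\hat G_s$, such that*
$$X_{K_{\chi,a,\tau}}=\frac{\zeta_{\chi,a}}{|A_\chi^F|}\sum_{\xi,\alpha}\overline{\xi(a)\tau(\alpha)}\,R_{\chi,\xi,\alpha},\qquad \zeta_{\chi,a}=\varepsilon_G\,\varepsilon_{C^\circ_{M^*}(s)}\,\gamma_M(a). \tag{1}$$
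*Here $M$ is the Levi subgroup attached to $\chi$ in §5, and $\gamma_M(a)$ is the fourth root of unity evaluated in §4.1. The Weil structures are prescribed geometrically by rules (N1)–(N3) below.*

**Previous results.** For sufficiently large $q$, this is the main theorem of Bonnafé [Bo]. (The introduction of its arXiv version has $|A_\chi|$ in the denominator. The body has $|A_\chi^F|$, as unitarity requires.) Shoji proved Lusztig's conjecture for groups with connected centre [Sh1], and for split $SL_n$ when $p$ is not too small [Sh2]. I know of no proof other than Bonnafé's that covers all groups of type A.

**What is new.** The contribution is the proof. Bonnafé's argument uses:

- Lusztig's comparison of the two kinds of induction [L2];
- the theorem on Lusztig restriction of Gelfand–Graev characters [DLM2], as refined in [Bo2];
- endomorphism algebras of induced cuspidal sheaves, and the action of the centre on them;
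- the Mackey formula and the classification of absolutely cuspidal functions.

We use none of these. Our one deep input on sheaves is that their characteristic functions form an orthonormal basis. That result belongs to Lusztig's foundational papers [CS], on which the earlier proofs also rest, and it says nothing about irreducible characters.

There are two main ideas. First, Parseval's identity at a regular unipotent element, taken over all extensions of $\mathbb F_q$, isolates a single character sheaf. This proves (1) for $\chi=1$. Second, every other family is obtained from such a family by induction. Over a splitting field, positivity of characters shows that induction produces exactly one new sheaf. Over $\mathbb F_q$, this geometric fact shows that it produces exactly one new character.

**Borrowed ideas.** The use of generic central elements for large $q$ goes back to [L2]. The convolution argument is modelled on [CS, §11]. The Gauss sums come from [DLM1, DLM2]. Triangular induction from Young subgroups is used in [LS], [CS, §17] and [Bo].

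Section 7 is not needed for Bonnafé's theorem. It follows the base change strategy of Cotner [Co]. The preprint [CG] also applies the Glauberman correspondence to character sheaves, and I claim no priority for removing the bound on $q$.

## 2. Notation and quoted results

Identify $\overline{\mathbb Q}_l$ with $\mathbb C$ and fix an embedding $\overline{\mathbb F}_p^\times\subset\mathbb C^\times$. Let $Z$ be the centre of $G$. Let $T$ be an $F$-stable maximal torus, with character lattice $\Lambda$, roots $\Phi$ and Weyl group $W$. Both $W$ and $F$ act on $\Lambda$. Identify the dual torus with $(\Lambda\otimes\mathbb Z_{(p)})/\Lambda$, choose $T$ so that this torus contains $s$, and let $\nu$ lift $s$. If $W_s$ is the stabiliser of $s$, then $A=W_s/W^\circ$.

Each $x\in W_sF$ is the Frobenius of an $F$-stable maximal torus $T_x$, and $x\nu-\nu$ restricts to a character $\theta_x$ of $T_x^F$. Put $\theta=\theta_F$ and $R_x=R_{T_x}^G(\theta_x)$.

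The map $w\mapsto(w\nu-\nu)|_Z$ identifies $A$, compatibly with $F$, with a subgroup of $(Z/Z^\circ)^\wedge$. (Its kernel is $W^\circ$ because stabilisers in the affine Weyl group are generated by reflections.) If $w\in W_s$ has image $\alpha\in A$, the identity $wF\nu-\nu=(w-1)F\nu+(F\nu-\nu)$ gives
$$\theta_{wF}(z)=\alpha(z)\theta(z)\qquad(z\in Z^F). \tag{2}$$

The group $H=\{h\in G: h^{-1}F(h)\in Z\}$ acts on $G^F$ by conjugation and fixes every $R_x$. The characters of $H/G^FZ\cong H^1(F,Z/Z^\circ)$ are the maps $\omega[h]=\omega(h^{-1}F(h))$, for $F$-fixed $\omega\in(Z/Z^\circ)^\wedge$. A class function $f$ has *type* $\omega$ if $f(hgh^{-1})=\omega[h]f(g)$ for all $h\in H$.

For a Levi subgroup $M$, let $M_{\rm gen}$ be the open set of $y\in M$ whose semisimple part satisfies $C_G^\circ(y_{ss})\subset M$.

We quote two facts about characters.

**(D1)** [DL; L1; DM, Chs. 11–13]. The constituents of the $R_x$ form $\mathcal E(s)$, and these series partition $\operatorname{Irr}G^F$. The group $Z^F$ acts on $R_x$ through $\theta_x$, and
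$$\langle R_x,R_y\rangle=\#\{w\in W_s:xw=wy\},\qquad R_x(1)=\frac{\varepsilon_G|G^F|_{p'}}{\det(1-x\mid\Lambda)}.$$
Lusztig induction $R_M^G$ is transitive, preserves series, and multiplies degrees by $\varepsilon_G\varepsilon_M|G^F:M^F|_{p'}$. Its adjoint satisfies ${}^*R_M^Gf=f$ on $M_{\rm gen}^F$, by the character formula.

**(D2)** [DL, §10; DLM1, §§2–3; DM, Ch. 14]. Let $U$ be the unipotent radical of an $F$-stable Borel subgroup. Let $\Gamma$ be induced from a regular character of $U^F$, and let $\Delta$ be its Alvis–Curtis dual. The Harish-Chandra restriction of $\Gamma$ to a standard Levi subgroup is induced from the restricted regular character.

For $\alpha\in H^1(F,A)$, let $s_\alpha$ be the corresponding twist of $s$, and put
$$\sigma_\alpha=\frac1{|W^\circ|}\sum_{w\in W^\circ}R_{w\alpha F},\qquad \varepsilon_\alpha=\varepsilon_G\varepsilon_{C^\circ_{G^*}(s_\alpha)}.$$
Then $\varepsilon_\alpha\sigma_\alpha$ is the sum of one $H$-orbit of irreducible characters. Exactly one member $\rho_\alpha$ of this orbit occurs in $\Delta$. The projection of $\Delta$ to the span of $\mathcal E(s)$ is $\sum_\alpha\varepsilon_\alpha\rho_\alpha$.

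We also quote three facts about sheaves. Let $\mathcal L_s$ be the Kummer local system on $T$ whose characteristic functions are the $\theta_x$. Choose a Borel subgroup $B\supset T$. For $w\in W_s$, taking the $T$-component of $h^{-1}gh$ turns $\mathcal L_s$ into a local system on $\{(g,hB):h^{-1}gh\in BwB\}$. Let $C_{w,s}$ be its direct image with compact supports on $G$. By definition, $\hat G_s$ is the finite set of perverse constituents of the $C_{w,s}$.

**(C1)** [CS, §§2, 11, 12, 17]. The series $\hat G_s$ of non-conjugate elements are disjoint. Each $K\in\hat G_s$ is a direct summand of an iterated extension of shifts of the $C_{w,s}$. It has the following formal properties.

- Its translates by $Z$ lie in $\hat G_s$, and its pullback to $Z^\circ\times G$ is $\mathcal L_s|_{Z^\circ}\boxtimes K$.
- Its restriction to a closed connected subgroup containing $[G,G]$ is, after a shift, a direct sum of character sheaves in the series of the image of $s$.
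- It is equivariant for conjugation, and the action of $Z$ defines a character $\omega_K$ of $Z/Z^\circ$. When $K$ is $F$-stable, $X_K$ has type $\omega_K$.

**(C2)** [CS, 4.4, 4.8, 6.9]. Parabolic induction $\operatorname{ind}$ and restriction $\operatorname{res}$ send character sheaves to direct sums of character sheaves. They are adjoint, and $\operatorname{ind}$ preserves series.

**(C3)** [CS, §25]. Every $F$-stable character sheaf has a Weil structure that is pure of weight $\dim G$. We call such a structure *unitary*. The resulting functions $X_K$ form an orthonormal basis of the class functions on $G^F$. In type A there is no condition on $p$.

## 3. Power sums, series and restriction

A *power sum* is a function $f(m)=\sum_jn_j\lambda_j^m$, where the $n_j$ are nonzero integers and the $\lambda_j\in\mathbb C^\times$ are distinct. The empty sum is allowed.

**Lemma 1.** *Let $f_i$ be finitely many power sums, $d_i$ positive integers, and $c>0$. Suppose that*
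$$\sum_{i:\ d_i\mid m}d_i\,|f_i(m/d_i)|^2=c^m$$
*for all large $m$. Then exactly one $f_i$ is nonzero. It has the form $\pm\lambda^m$, and its $d_i$ is $1$.*

*Proof.* The left side equals $\sum_{i,j,k}n_{ij}n_{ik}\sum_\kappa\kappa^m$, where $\kappa$ runs over the $d_i$-th roots of $\lambda_{ij}\overline{\lambda_{ik}}$. Let $b$ be either the largest or the smallest of the numbers $|\lambda_{ij}|^{2/d_i}$. The equality $\kappa=b$ forces $j=k$. So the coefficient of $b^m$ is $\sum n_{ij}^2$, summed over the pairs that attain $b$.

By linear independence of exponentials, $b=c$ and this coefficient is $1$. This holds at both extremes, so there is only one pair $(i,j)$. Finally $d_i=1$, because $c^m$ never vanishes. ∎

**Corollary 2.** *Let $K$ be a direct sum of character sheaves, with Weil structure $\varphi$. If $X_{K,\varphi^m}$ has norm $1$ on $G^{F^m}$ for all $m$, then $K$ is simple.*

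*Proof.* Replace $F$ by a power that fixes every constituent. By (C3), the squared norm is $\sum_i|\operatorname{tr}(\varphi^m\mid V_i)|^2$, where the $V_i$ are the multiplicity spaces. Apply Lemma 1. ∎

From now until the end of §6, assume
$$q>2|\Phi||W|^2+1. \tag{3}$$
This condition passes to Levi subgroups and to powers of $F$.

Let $M$ be a Levi subgroup of a parabolic subgroup $MU_P$, and put $Z_M=Z(M)^\circ$. Conjugation gives an isomorphism $U_P\times M_{\rm gen}\to M_{\rm gen}U_P$. Hence, for a character sheaf $K$,
$$(\operatorname{res}K)|_{M_{\rm gen}}\cong K|_{M_{\rm gen}}[\dim M-\dim G].$$
The support of a character sheaf on $M$ is stable under $Z_M$, so it meets $M_{\rm gen}$. By (C2), $\operatorname{res}K$ is therefore the intermediate extension of the right side. In particular it is independent of $U_P$.

If $M$ is $F$-stable, a Weil structure on $K$ thus induces one on $\operatorname{res}K$. The shift is even, so $X_{\operatorname{res}K}=X_K$ on $M_{\rm gen}^F$. The conjugation map $G\times M_{\rm gen}\to G$ is smooth, so weight $\dim G$ on $K$ corresponds to weight $\dim M$ on $\operatorname{res}K$.

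**Proposition 3.**

(a) *For $F$-stable $M$ and $K$, we have ${}^*R_M^GX_K=X_{\operatorname{res}K}$.*

(b) *The span $V(s)$ of the $X_K$, for $F$-stable $K\in\hat G_s$, equals the span of $\mathcal E(s)$.*

*Proof.* **Step 1: each $V(s)$ is spanned by irreducible characters.** Let $t\notin Ws$. The stalk at $g$ of the convolution $C_{w,s}*C_{w',t}$ is the compactly supported cohomology of a local system on
$$\{(v,h_1B,h_2B):\ h_1^{-1}vh_1\in BwB,\ \ h_2^{-1}v^{-1}gh_2\in Bw'B\}.$$
Fix $h_1B$ and $h_2B$. A maximal torus common to the two Borel subgroups acts freely on the fibre, by right translation of $v$. On each orbit the local system is $\mathcal L_s\otimes\mathcal L_{t'}^{-1}$ for some $t'\in Wt$. This is a nontrivial Kummer system, so its cohomology vanishes. Thus the convolution is zero.

By (C1) and the trace formula, $V(s)*V(t)=0$. By (C3), the centre of $\mathbb C[G^F]$ is the direct sum of these spaces. Hence they are ideals, which proves the claim.

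**Step 2: proof of (a).** Extend $X_K\mapsto X_{\operatorname{res}K}$ to a linear map $\operatorname{Res}$. For an irreducible character $\rho$, put $f=\operatorname{Res}\rho-{}^*R_M^G\rho$. Then $f$ vanishes on $M_{\rm gen}^F$.

By Step 1, $\rho$ lies in a single $V(t)$. It also lies in a single Lusztig series. By (C1), (C2) and (D1), $f$ is therefore a sum of at most $2|W|$ eigenfunctions for translation by $Z_M^F$.

If a function $\phi$ on a finite abelian group is a combination of $n$ characters, then $\max|\phi|^2\le n\operatorname{mean}|\phi|^2$. So $\phi$ is either zero, or nonzero on a proportion at least $1/n$ of the group. (This is the Donoho–Stark uncertainty principle.) It now suffices to show that, for each $y\in M^F$, the proportion of $z\in Z_M^F$ with $zy\notin M_{\rm gen}$ is less than $1/(2|W|)$.

These $z$ lie in a union of cosets of the kernels of the roots $\beta$ outside $M$, with one coset for each pair $\pm\beta$. Let $n$ be the order of $\beta$ on $Z_M^F$. Then $n\beta|_{Z_M}=(F-1)\lambda$ for a character $\lambda$ of $Z_M$.

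Take $T\subset M$, and embed the characters of $Z_M$ in $\Lambda\otimes\mathbb Q$ by averaging over the Weyl group of $M$. Put $\|\lambda\|=\max_{\delta\in\Phi}|\langle\lambda,\delta^\vee\rangle|$. Then $0<\|\beta|_{Z_M}\|\le2$ and $\|F\lambda\|=q\|\lambda\|$. So $\|\lambda\|\ne0$, whence $\|\lambda\|\ge1/|W|$ and $2n\ge(q-1)/|W|$. The proportion in question is thus at most $|\Phi||W|/(q-1)$, which is small enough by (3).

**Step 3: proof of (b).** Let $\rho\in\mathcal E(s)$ lie in $V(t)$. Some $\theta_x$ occurs in ${}^*R_{T_x}^G\rho$. By (a) and (C2), $s\in Wt$. Now apply Step 1. ∎

## 4. The semisimple family

### 4.1. Gauss sums

Fix a regular unipotent element $u\in G^F$. Let $T_0U$ be the Borel subgroup containing it, with $T_0$ an $F$-stable maximal torus. Let $U_1$ be the product of the non-simple root subgroups of $U$. Scale the simple root coordinates on $U/U_1$ so that they all equal $1$ at $u$.

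Choosing a root $\beta$ in each $F$-orbit $O$ of simple roots identifies $U^F/U_1^F$ with $\prod_O\mathbb F_{q^{|O|}}$. An element of $U^F$ is regular exactly when all its coordinates are nonzero. Two regular elements with the same coordinates are conjugate in $U^F$, since their centralisers in $U$ are connected in type A.

Let $\psi_O(c)=\exp(2\pi i\operatorname{Tr}(c)/p)$, where $\operatorname{Tr}$ is the trace to $\mathbb F_p$. Define $\Gamma$ using the regular character $\prod_O\overline{\psi_O}$. The definition of Alvis–Curtis duality and (D2) give
$$\Delta=\operatorname{Ind}_{U^F}^{G^F}\prod_O(1-\overline{\psi_O}). \tag{4}$$

Let $\omega\in(Z/Z^\circ)^\wedge$ be $F$-fixed. Extend it to a character $\sum\mu_\beta\beta$ of $T_0$, where $\beta$ runs over the simple roots and $\mu_\beta\in\mathbb Z_{(p)}$. The group $H\cap T_0$ permutes the tuples of nonzero coordinates transitively. For $h$ in this group,
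$$\omega[h]=\prod_O\omega_O(\beta(h)),\qquad\text{where }\ \omega_O(c)=c^{(q^{|O|}-1)\mu_\beta}.$$
So $\omega_O\ne1$ exactly when $\mu_\beta\notin\mathbb Z$. Let $r(\omega)$ be the number of simple roots with $\mu_\beta\notin\mathbb Z$. It is the same for all powers of $F$. Put
$$\gamma_G(\omega)=\prod_{\omega_O\ne1}\gamma_O,\qquad \gamma_O=-q^{-|O|/2}\sum_{c\ne0}\omega_O(c)\psi_O(c).$$

The sum $\sum_{c\ne0}\omega_O(c)(1-\psi_O(c))$ equals $q^{|O|}$ if $\omega_O=1$, and $q^{|O|/2}\gamma_O$ otherwise. So (4) and Frobenius reciprocity give, for every $f$ of type $\omega$,
$$\langle f,\Delta\rangle=\gamma_G(\omega)\,q^{-r(\omega)/2}f(u). \tag{5}$$

To evaluate $\gamma_G(\omega)$, use the opposition involution $\beta\mapsto\beta'=-w_0\beta$, which satisfies $\mu_{\beta'}\equiv-\mu_\beta \pmod{\mathbb Z}$. An orbit with $\omega_O\neq1$ falls into one of three classical cases.

- If $O'\ne O$, then $\gamma_O\gamma_{O'}=\omega_O(-1)$.
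- If $\beta'=\beta$, then $\omega_O$ is quadratic. Write $q^{|O|}=p^k$. By Gauss and Hasse–Davenport, $\gamma_O=(-1)^k$ if $p\equiv1\pmod 4$, and $\gamma_O=(-i)^k$ if $p\equiv3\pmod4$.
- If $O'=O$ and $\beta'\ne\beta$, put $Q=q^{|O|/2}$. Then $\omega_O$ is trivial on $\mathbb F_Q^\times$. Summing over $\mathbb F_Q$-lines gives $\gamma_O=-\omega_O(c_0)$, where $c_0^Q=-c_0\ne0$.

In particular, $\gamma_G(\omega)^4=1$.

### 4.2. Labelling the characters

Let $Z_s\subset Z$ be the common kernel of the elements of $A$, and put
$$\tilde G=(G\times T)/\{(z,z^{-1}):z\in Z_s\}\supset G.$$
We mark objects attached to $\tilde G$ with a tilde. Its centre satisfies $\tilde Z=Z\tilde Z^\circ$ and
$$\tilde Z/\tilde Z^\circ=Z/Z_s=A^\wedge. \tag{6}$$
Extend $\theta$ to a character $\tilde\theta$ of $\tilde T^F$. This defines $\tilde s$, with a lift $\tilde\nu$ extending $\nu$. For $w\in W_s$, the element $w\tilde\nu-\tilde\nu=(w\nu-\nu,0)$ is a character of $\tilde T$, by the definition of $Z_s$. So $\tilde s$ has the same groups $W_s$, $W^\circ$ and $A$ as $s$.

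By (D1), both $\sigma_\alpha$ and $\tilde\sigma_\alpha$ have squared norm $|A^F|$, so both have $|A^F|$ constituents. Since $\tilde\sigma_\alpha$ restricts to $\sigma_\alpha$, restriction is a bijection on these constituents. It sends $\tilde\rho_\alpha$ to $\rho_\alpha$, because $\tilde\Delta=\operatorname{Ind}\Delta$ by (4).

By (6), the group $H^1(F,\tilde Z/\tilde Z^\circ)$ is $(A^F)^\wedge$. It permutes the $|A^F|$ constituents transitively, hence simply transitively. The constituents of $\sigma_\alpha$ are therefore listed without repetition by
$$\rho_{\alpha,\xi}(g)=\rho_\alpha(hgh^{-1})\qquad(\xi\in(A^F)^\wedge),$$
where $h\in H$ satisfies $a[h]=\xi(a)$ for all $a\in A^F$.

Consequently, the projection of $\Delta$ to $V(s)$ has components only of the types $a\in A^F$. They are the unit vectors
$$\delta_a=\frac1{|A^F|}\sum_{\alpha,\xi}\overline{\xi(a)}\,\varepsilon_\alpha\rho_{\alpha,\xi},$$
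and $\tilde\delta_a$ restricts to $\delta_a$.

Finally, fix a positive system for $W^\circ$. Let $e(a)$ be the determinant of the lift of $a\in A$ to $W_s$ that preserves it. Then $e$ is an $F$-fixed character of $A$. The element of $W^\circ\alpha F$ preserving the positive system gives a maximally split torus of $C^\circ_{G^*}(s_\alpha)$. Hence $\varepsilon_\alpha=\varepsilon_1e(\alpha)$.

### 4.3. The sheaves

Let $\mathcal S(G,s)$ be the set of $K\in\hat G_s$ whose stalk at some point of $Zu$ has nonzero Euler characteristic. This set depends on neither $F$ nor $u$.

**Proposition 4.** *The set $\mathcal S(G,s)$ consists of distinct sheaves $S_{a,\tau}$, with $a\in A$ and $\tau\in A^\wedge$. The sheaf $S_{a,\tau}$ is $F$-stable exactly when $a$ and $\tau$ are $F$-fixed. In that case rules (N1) and (N2) give it a unitary Weil structure, and*
$$X_{S_{a,\tau}}=\frac{\varepsilon_1\gamma_G(a)}{|A^F|}\sum_{\alpha,\xi}\overline{\xi(a)\tau(\alpha)}\,\rho_{\alpha,\xi}. \tag{7}$$

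*Proof.* **Step 1: the stalk at $u$.** Let $\omega$ be $F$-fixed. By Proposition 3(b), equation (5) and Parseval's identity,
$$\sum_{\substack{K\in\hat G_s\ F\text{-stable}\\ \omega_K=\omega}}|X_K(u)|^2=\begin{cases}q^{r(\omega)}&\text{if }\omega\in A,\\0&\text{otherwise.}\end{cases}$$

Apply this to every $F^m$. Consider an $F$-orbit of sheaves of length $d$, with representative $K$ and unitary Weil structure $\varphi$ for $F^d$. It contributes $d\,|f(m/d)|^2$ when $d\mid m$, where $f(k)=X_{K,\varphi^k}(u)$. This $f$ is a power sum whose coefficients add up to the Euler characteristic of $K_u$.

If $\omega\notin A$, all these power sums vanish. If $\omega=a\in A$, Lemma 1 shows that they vanish for all but one sheaf $S_a$. This sheaf is $F$-stable and has Euler characteristic $\pm1$ at $u$. We fix its unitary Weil structure by the rule

> **(N1)** $X_{S_a}(u)=q^{r(a)/2}$.

By (5), every other $X_K$ is orthogonal to $\delta_a$, and
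$$X_{S_a}=\gamma_G(a)\,\delta_a. \tag{8}$$

Passing to a power of $F$ defines $S_a$ for every $a\in A$. These are exactly the members of $\hat G_s$ with nonzero Euler characteristic at $u$. In particular $F^*S_a\cong S_{a\circ F}$.

**Step 2: translation.** For $z\in Z$, let $t_z(g)=zg$, and define $\tau_z\in A^\wedge$ by $\tau_z(\alpha)=e(\alpha)\alpha(z)^{-1}$. The map $z\mapsto\tau_z$ is onto. If $a$ and $z$ are $F$-fixed, then (2) and (8) show that
$$g\mapsto\theta(z)^{-1}X_{S_a}(zg)\quad\text{is the right side of (7) for }\tau=\tau_z. \tag{9}$$

Use this for sufficiently divisible powers of $F$. By (C3), $t_z^*S_a\cong t_{z'}^*S_{a'}$ if and only if $(a,\tau_z)=(a',\tau_{z'})$. Put $S_{a,\tau_z}=t_z^*S_a$. This lists $\mathcal S(G,s)$. The criterion for $F$-stability follows from $F^*t_{F(z)}^*=t_z^*F^*$.

**Step 3: making the translation rational.** Let $a$ and $\tau$ be $F$-fixed. By (6) and Lang's theorem, $\tau=\tau_z$ for some $z\in\tilde Z^F$.

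By (C1), a shift of $\tilde S_a|_G$ is a direct sum of sheaves in $\hat G_s$. By (8) for $\tilde G$, its characteristic function has norm $1$ for every power of $F$. So it is simple by Corollary 2, and its stalk at $u$ identifies it as $S_a$. Since $\tilde Z=Z\tilde Z^\circ$, the same shift of $(t_z^*\tilde S_a)|_G$ is $S_{a,\tau}$. We may therefore fix a Weil structure by the rule

> **(N2)** $X_{S_{a,\tau}}(g)=\tilde\theta(z)^{-1}X_{\tilde S_a}(zg)$ for $g\in G^F$.

Now (9) for $\tilde G$ gives (7). The function (7) has norm $1$, so this structure is unitary. ∎

## 5. Young subgroups

This section does not use (3).

Write $W=\prod_i\operatorname{Sym}(\Omega_i)$, and totally order $\Omega=\bigsqcup_i\Omega_i$. We can let $F$ permute $\Omega$ in such a way that it sends each root $\mathbf e_i-\mathbf e_j$ to $\pm q(\mathbf e_{Fi}-\mathbf e_{Fj})$, with the sign constant on each simple factor.

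We have $W^\circ=\prod_b\operatorname{Sym}(b)$ for a partition of $\Omega$ into *blocks* $b$. Call an element of $W_s\langle F\rangle$ *increasing* if it is order-preserving on each block. Each coset of $W^\circ$ contains exactly one increasing element. We identify $A$ with the group of increasing elements of $W_s$.

A character $\chi\in\operatorname{Irr}W^\circ$ is given by a partition $\lambda_b$ for each block, with one-row partitions giving the trivial character. Cut each $b$ into consecutive intervals whose lengths are the parts of $\lambda_b$. Let $W_\chi\subset W^\circ$ be the resulting Young subgroup, and let $N(\chi)$ be its number of transpositions. For increasing $x$ we have $xW_\chi x^{-1}=W_{x\chi}$.

Let $W_M$ be the Young subgroup of $W$ defined by the orbits of $W_\chi A_\chi$ on $\Omega$. Let $M=M_\chi\supset T$ be the corresponding Levi subgroup. Then
$$W_M\cap W^\circ=W_\chi,\qquad W_M\cap W_s=W_\chi A_\chi .$$
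The first equality holds because an element of $A_\chi$ that preserves a block fixes it pointwise. For the second, an element of $W_M\cap W_s$ normalises both $W^\circ$ and $W_\chi$, so it fixes $\chi$. Thus the groups $W^\circ$ and $A$ for the pair $(M,s)$ are $W_\chi$ and $A_\chi$.

If the orbit of $\chi$ is $F$-stable, choose an increasing $x_\chi\in W_sF$ that fixes $\chi$. It normalises $W_M$. When treating this $\chi$, we replace $T$ by $T_{x_\chi}$, and so assume that $x_\chi=F$ and that $M$ is $F$-stable. This moves $s$ within its geometric class. It changes neither the set of the $R_x$ nor the action of $F$ on $A$.

In $\mathbb C[W^\circ]$, let $E_\chi$ be the central idempotent of $\chi$, let $Y_\chi$ be the average of the elements of $W_\chi$, and put $\pi_\chi=E_\chi Y_\chi$. By Young's rule, $\pi_\chi$ is a primitive idempotent, and
$$Y_\chi-\pi_\chi\in\bigoplus_{N(\chi')>N(\chi)}E_{\chi'}\mathbb C[W^\circ]. \tag{10}$$
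Extend $x\mapsto R_x$ to a linear map $R$ on $\mathbb C[W_sF]$, and put $\mathcal U_\chi=R(E_\chi\mathbb C[W_sF])$. Since $R(vx)=R(xv)$ for $v\in W_s$, this space depends only on the $A$-orbit of $\chi$. The sum of the $\mathcal U_\chi$ contains every $R_x$.

**Lemma 5.** *The spaces $\mathcal U_\chi$ of distinct orbits are orthogonal, and $\mathcal U_\chi=0$ unless the orbit is $F$-stable. For an $F$-stable orbit:*

(a) *The functions $R(\pi_\chi\alpha F)$, for $\alpha\in H^1(F,A_\chi)$, form an orthogonal basis of $\mathcal U_\chi$. Each has squared norm $|A_\chi^F|$.*

(b) *The functions $R_M^G\sigma^M_\alpha$ and $R(\pi_\chi\alpha F)$ differ by an element of $\sum_{N(\chi')>N(\chi)}\mathcal U_{\chi'}$. Their values at $1$ have the same sign.*

*Proof.* By (D1), $\langle R(f),R(g)\rangle$ is the trace of $v\mapsto fvg^*$ on $\mathbb C[W_s]$, where $*$ is the antilinear extension of inversion. Orthogonality follows, since $E_\chi\mathbb C[W_s]E_{\chi'}=0$ for non-conjugate $\chi$ and $\chi'$.

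Write $\pi=\pi_\chi$. Since $E_\chi\in\mathbb C[W^\circ]\pi\mathbb C[W^\circ]$, we have $\mathcal U_\chi=R(\pi\mathbb C[W_sF]\pi)$. This is spanned by the $R(\pi x)$ with $x$ increasing and fixing $\chi$. Such $x$ exist only if the orbit is $F$-stable.

For two such elements $x$ and $y$, the operator $v\mapsto\pi xvy^{-1}\pi$ has image $\bigoplus_{a\in A_\chi}\mathbb C\pi a$, and it sends $\pi a$ to $\pi xay^{-1}$. Its trace is $\#\{a\in A_\chi:xa=ay\}$. This proves (a).

Put $x=\alpha F$. By transitivity, $R_M^G\sigma^M_\alpha=R(Y_\chi x)$, so the first claim of (b) follows from (10).

By (D1) and Chevalley's theorem, for $f\in\mathbb C[W^\circ]$ the number $R(fx)(1)$ is a fixed nonzero multiple of the trace of $fx$ on the coinvariant algebra of $W^\circ$. For $f=Y_\chi$ or $f=\pi$, this trace is a product over the cycles of $x$ on the blocks. A cycle of length $d$ through $b$ contributes the value of a polynomial at $\pm q^d$, with the same argument in both cases.

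For $Y_\chi$, the polynomial is the Gaussian multinomial coefficient of $\lambda_b$. For $\pi$, it is the fake degree of $\lambda_b$, given by the hook formula. Both are monic of degree $\binom{|b|}2-\sum_i\binom{\lambda_{b,i}}2$, with no real roots outside $[-1,1]$. So the two values have the same sign. ∎

## 6. Proof of the theorem for large $q$

We prove the following two statements by descending induction on $N(\chi)$, for $F$ and all its powers at once. Statement (i) defines a family $\mathcal F_\chi\subset\hat G_s$. Write $\mathcal F_>$ for the union of the $\mathcal F_{\chi'}$ with $N(\chi')>N(\chi)$, and put $M=M_\chi$.

**(i)** For $S\in\mathcal S(M,s)$, the sheaf $\operatorname{ind}S$ has exactly one constituent $K_S$ outside $\mathcal F_>$, and its multiplicity is one. The $K_S$ are distinct. The families $\mathcal F_\chi=\{K_S\}$ of different orbits are disjoint.

**(ii)** If the orbit of $\chi$ is not $F$-stable, then $\mathcal F_\chi$ has no $F$-stable member. Otherwise, its $F$-stable members satisfy (1) with distinct irreducible characters $R_{\chi,\xi,\alpha}$. For fixed $\alpha$, these characters form an $H$-orbit with sum $\pm R(\pi_\chi\alpha F)$.

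**Truncated induction.** Let $V_>$ be the span of the $X_K$ for $F$-stable $K\in\mathcal F_>$. By the induction hypothesis, it is spanned by an $H$-stable set of irreducible characters, and its $H$-invariant part is $\sum_{N(\chi')>N(\chi)}\mathcal U_{\chi'}$. The functions in $\mathcal U_\chi$ are $H$-invariant, so $\mathcal U_\chi\perp V_>$ by Lemma 5.

For an $F$-stable orbit, let $J$ be $R_M^G$ followed by orthogonal projection onto $V_>^\perp$. It sends virtual characters to virtual characters. By Lemma 5(b),
$$\sum_\xi J\rho^M_{\alpha,\xi}=\varepsilon^M_\alpha\,R(\pi_\chi\alpha F). \tag{11}$$
The map $J$ commutes with $H\cap M$, and $H=G^F(H\cap M)$ by Lang's theorem. Every character of $A_\chi^F$ has the form $a\mapsto a[h]$ with $h\in H$. So the terms on the left of (11) form one $H$-orbit, possibly with repetitions.

**Proof of (i).** Statement (i) does not involve $F$. So we may replace $F$ by a power that splits $T$, acts trivially on $\Omega$, and fixes every member of $\hat G_s$. Then $R_M^G$ is Harish-Chandra induction, and the $J\rho^M_{\alpha,\xi}$ are actual characters.

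For fixed $\alpha$ there are $|A_\chi^F|$ of them, all conjugate, and their sum has squared norm $|A_\chi^F|$. Hence they are irreducible and distinct. By Lemma 5, different $\alpha$ give disjoint sets of characters, and so do non-conjugate $\chi$ with the same $N(\chi)$. Thus $J$ is an isometry on the span of the $\rho^M_{\alpha,\xi}$, and the images for such non-conjugate $\chi$ are orthogonal.

Let $K_S$ be the sum of the isotypic components of $\operatorname{ind}S$ outside $\mathcal F_>$. The parabolic subgroup is now $F$-stable, so the trace formula gives $X_{\operatorname{ind}S}=R_M^GX_S$. Hence $X_{K_S}=JX_S$. By Proposition 4 these functions are orthonormal, and this holds for every power of $F$. By Corollary 2, each $K_S$ is simple. The orthogonality just established gives the remaining claims of (i).

**Proof of (ii).** Return to the given $F$. The construction of $K_S$ is geometric, so $F^*$ permutes the families in accordance with the action of $F$ on the orbits. This settles the orbits that are not $F$-stable.

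For a stable orbit we have $F^*K_S\cong K_{F^*S}$. So the $F$-stable members of $\mathcal F_\chi$ are the sheaves
$$K_{\chi,a,\tau}=K_S,\qquad S=S^M_{a,\tau},\quad a\in A_\chi^F,\quad\tau\in H^1(F,A_\chi)^\wedge.$$
By adjunction, $S$ occurs exactly once in $\operatorname{res}K_S$. We use the rule

> **(N3)** $K_S$ carries the Weil structure that induces on $S\subset\operatorname{res}K_S$ the structure (N2).

This structure is unitary, by §3. By Proposition 3(a), every $F$-stable character sheaf $K$ satisfies
$$\langle R_M^GX_S,X_K\rangle=\langle X_S,X_{\operatorname{res}K}\rangle.$$
This equals $1$ for $K=K_S$, and $0$ for every other $K\notin\mathcal F_>$. Therefore
$$JX_S=X_{K_S}. \tag{12}$$

By (7), the $X_S$ form an orthonormal basis of the span of the $\rho^M_{\alpha,\xi}$. By (12), $J$ is an isometry on this span. So the $J\rho^M_{\alpha,\xi}$ are orthonormal virtual characters. By (11) and Lemma 5(b), their degrees have sign $\varepsilon_G\varepsilon_M$. Hence the functions
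$$R_{\chi,\xi,\alpha}=\varepsilon_G\varepsilon_M\,J\rho^M_{\alpha,\xi}$$
are distinct irreducible characters. Applying $J$ to formula (7) for $M$ gives (1), with the stated scalar. This proves (ii).

**Completeness.** The $R_{\chi,\xi,\alpha}$ are distinct for different $\chi$, since the families are disjoint. They lie in $\mathcal E(s)$ by Proposition 3(b). Their span contains every $\mathcal U_\chi$, hence every $R_x$, so they exhaust $\mathcal E(s)$. By Proposition 3(b) again, the $K_{\chi,a,\tau}$ exhaust the $F$-stable members of $\hat G_s$. This proves the theorem under (3), and with it Bonnafé's theorem. ∎

**Remark on conventions** (not used in the proof). Bonnafé also prescribes the value $q^{r/2}$ at regular unipotent elements. He does so on cuspidal Levi subgroups $L$, at elements $u_L$ chosen so that $(R_L^Mf)(u_M)=f(u_L)$. He then passes to $G$ by choosing an extension $\tilde\eta$ of a representation of the relative Weyl group.

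If we take $u=u_M$, his functions for $\mathcal S(M,s)$ are ours, with $\tau$ replaced by $e\bar\tau$. By transitivity of induction, his function for $K_S$ is ours multiplied by an explicit root of unity: the scalar by which $x_\chi$ acts on the line of $\tilde\eta$ corresponding to $S$.

## 7. Removing the bound on $q$

Let $q$ be arbitrary. The sheaves and their labels can be constructed using large powers of $F$, and the description of $F^*$ on them did not use (3). So the $K_{\chi,a,\tau}$ are still the $F$-stable members of $\hat G_s$.

For a unitary structure $\varphi$ on $S_a$, we have $|X_{S_a,\varphi^m}(u)|^2=q^{mr(a)}$ for large $m$. By Lemma 1, $X_{S_a,\varphi^m}(u)=\pm\lambda^m$ for all $m$. So (N1)–(N3) still define unitary structures, and for odd $m$ their $m$-th powers obey the same rules for $F^m$.

Define class functions $f_{\chi,\xi,\alpha}$ by solving (1) for the $R_{\chi,\xi,\alpha}$. They are orthonormal by (C3). We must show that they are the members of $\mathcal E(s)$.

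Choose a multiple $n$ of $4|W||G^F|$ such that, for all $x\in WF$, the element $x^n$ acts trivially on $\Omega$ and as $q^n$ on $\Lambda$. For primes $\ell\equiv1\pmod n$, the index sets and the signs are the same for $F$ and $F^\ell$. So are the $\gamma_M(a)$, by Hasse–Davenport.

Let $\mathcal O\subset\mathbb C$ be a finitely generated ring containing $1/n$, the $n$-th roots of unity, and the Frobenius eigenvalues on the stalks of our sheaves at points of $G^F$. Such a ring maps to a number field, so it has homomorphisms to $\mathbb F_\ell$ for arbitrarily large primes $\ell$. Necessarily $\ell\equiv1\pmod n$.

Only finitely many differences between quantities attached to $F$ can occur below, and they do not depend on $\ell$. We invert the nonzero ones in $\mathcal O$ beforehand. Now fix a homomorphism to $\mathbb F_\ell$ with $\ell$ large, and write $\equiv$ for equality of images. A congruence between quantities attached to $F$ is then an equality.

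Since $\lambda^\ell\equiv\lambda$ for each Frobenius eigenvalue, the theorem for $F^\ell$ gives
$$f_{\chi,\xi,\alpha}\equiv R^{(\ell)}_{\chi,\xi,\alpha}\quad\text{on }G^F, \tag{13}$$
where the superscript refers to $G^{F^\ell}$.

The automorphism $F$ of $G^{F^\ell}$ has order $\ell$, and $|G^{F^\ell}|\equiv|G^F|\not\equiv0$. It permutes the series of $s$, whose size is independent of $\ell$, so it fixes each member. By Glauberman's theorem [Gl], an $F$-fixed irreducible character of $G^{F^\ell}$ restricts on $G^F$ to $\pm\rho$ plus $\ell$ times a virtual character, with $\rho$ irreducible. Hence each $f_{\chi,\xi,\alpha}$ is an irreducible character up to sign.

Next, $R^{(\ell)}_{x^\ell}\equiv R_x$ on $G^F$. Indeed, in the Deligne–Lusztig character formula [DL, 4.2] for $F^\ell$, the map $F$ permutes the terms, so only those indexed by $G^F$ survive modulo $\ell$. These agree with the terms for $F$, because $\theta_x^\ell=\theta_x$ and because the Green functions for $F$ and $F^\ell$ are congruent modulo $\ell$ when $\ell\nmid|G^{F^\ell}|$ [Ge].

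Equation (11) for $F^\ell$ therefore gives
$$\sum_\xi f_{\chi,\xi,\alpha}=\varepsilon_G\varepsilon_M\varepsilon^M_\alpha\,R(\pi_\chi\alpha F).$$
The right side has positive degree by Lemma 5(b). By (13), the summands have equal degrees. So every $f_{\chi,\xi,\alpha}$ is an irreducible character in $\mathcal E(s)$. By Lemma 5(a), their span contains every $R_x$, so they exhaust $\mathcal E(s)$. ∎
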